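\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{condition}[thm]{Condition}

\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\tfM}{\widetilde{\mathfrak M}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Lap}{{\mathsf L}}
\newcommand{\db}{\bar\partial}
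\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\SHom}{{\mathcal H}om}
\newcommand{\SEnd}{{\mathcal E}nd}
\newcommand{\SExt}{{\mathcal E}xt}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1:}}

\begin{document}
\title[The Torelli theorem for rigid hyperholomorphic sheaves]{A short proof of the global Torelli theorem for rigid hyperholomorphic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markman and Mehrotra proved a global Torelli theorem for triples consisting of an irreducible holomorphic symplectic manifold $X$, a marking, and a rigid stable reflexive sheaf of Azumaya algebras on $X^d$, which may be singular along the diagonal. Their theorem is conditional on a conjecture about twistor deformations.

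We give a shorter proof. It rests on two facts: the singularity is locally a fixed cone, and the Hermite--Einstein connection is asymptotic to one pulled back from a bundle of quaternionic projective spaces. The same estimates prove the conjecture, so the theorem holds unconditionally.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an {\em irreducible holomorphic symplectic manifold} of dimension $2n$. Thus $X$ is compact, K\"ahler and simply connected, and its holomorphic $2$-forms are the multiples of one symplectic form. A {\em marking} is an isometry $\eta$ from $H^2(X,\ZZ)$, with its Beauville--Bogomolov--Fujiki form, onto a fixed lattice $\Lambda$. Marked pairs have a moduli space $\fM_\Lambda$, and the period map $P(X,\eta)=\eta(H^{2,0}(X))$ is a local isomorphism from $\fM_\Lambda$ to
\[
\Omega:=\{x\in\PP(\Lambda\otimes\CC)\ :\ (x,x)=0,\ (x,\bar x)>0\}
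\]
\cite{Be,Hu1}. Set $\Lambda^{1,1}(x):=\Lambda\cap x^\perp$. Markman and Mehrotra \cite{MM} extended Verbitsky's global Torelli theorem \cite{Ve3} from marked pairs to certain triples $(X,\eta,E)$. We first recall their setting.

Fix positive integers $d$ and $r$. An {\em Azumaya algebra} on $X^d$ is a sheaf $E$ of $\ko$-algebras which is locally the endomorphism algebra of a reflexive sheaf of rank $r$. Globally $E=\SEnd(F)$ for a twisted reflexive sheaf $F$. Where $F$ is locally free, $E$ is a $PGL_r$-bundle, and the obstruction to lifting it to $SL_r$ defines its {\em characteristic class} in $H^2(X^d,\mu_r)$.

A {\em parabolic subsheaf} of $E$ is the stabilizer of a proper non-zero saturated subsheaf of $F$. Given a K\"ahler class $\omega$ on $X$, we measure degrees on $X^d$ with the sum of the $d$ pullbacks of $\omega$. We call $E$ {\em $\omega$-stable} if all its parabolic subsheaves have negative degree, that is, if $F$ is slope-stable. The sheaf $E$ is then slope-polystable \cite[Sec.~9]{Ma2}, so this agrees with \cite[Def.~1.2]{MM}.

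\begin{condition}\label{cond}
\cite[Condition 1.6]{MM}
\begin{enumerate}
\item\label{c-mon} A finite index subgroup of the monodromy group of $X$, acting diagonally, fixes $c_2(E)$.
\item\label{c-order} The characteristic class of $E$ has order $r$.
\item\label{c-rigid} $\Ext^1(F,F)=0$.
\item\label{c-stable} There is a K\"ahler class $\omega$ on $X$ for which $E$ is $\omega$-stable.
\item\label{c-sing} Either $E$ is locally free, or $d>1$ and $E$ is singular only along the diagonal, where it obeys the constraints of Section \ref{sec-constraints}.
\end{enumerate}
\end{condition}

Part (\ref{c-mon}) enters only through its consequence that $c_2(E)$ stays of Hodge type on all deformations of $X$.\footnote{This consequence belongs to the set-up of \cite[Sec.~1]{MM}, where it is needed to state the conjecture. It comes from the Zariski density of monodromy; see \cite[Lemma 3.2]{Ma2} and, for the monodromy action in an arbitrary deformation type, \cite[Sec.~3.1]{So}. In the hypothetical case $b_2(X)=3$ it should be read as part of (\ref{c-mon}).} By a theorem of Verbitsky, recalled in Section \ref{sec-connection}, an $\omega$-stable $E$ then deforms to Azumaya algebras $E_t$ on $X_t^d$, where $X_t$, $t\in\PP^1$, runs through the twistor family of $\omega$. We prove the following three theorems.

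\begin{thm}\label{thm-rigid}
If $E$ satisfies Condition \ref{cond} and is $\omega$-stable, then $H^1(X_t^d,E_t)=0$ for all $t\in\PP^1$.
\end{thm}

\begin{thm}\label{thm-moduli}
The triples $(X,\eta,E)$ satisfying Condition \ref{cond} have a coarse moduli space $\tfM_\Lambda$. It is a complex manifold, not necessarily Hausdorff, and the forgetful map $\phi:\tfM_\Lambda\to\fM_\Lambda$ is a local isomorphism.
\end{thm}

Let $\tfM^0_\Lambda$ be a connected component of $\tfM_\Lambda$, let $\fM^0_\Lambda$ be the component of $\fM_\Lambda$ to which it maps, and set $\tP:=P\circ\phi:\tfM^0_\Lambda\to\Omega$.

\begin{thm}\label{thm-torelli}
\begin{enumerate}
\item\label{t-1} The maps $\tP$ and $\phi:\tfM^0_\Lambda\to\fM^0_\Lambda$ are surjective local isomorphisms. Two points of $\tfM^0_\Lambda$ are inseparable if and only if they have the same period. Hence inseparability is an equivalence relation, the quotient map is open, and $\tP$ identifies the quotient with the Hausdorff complex manifold $\Omega$.
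\item\label{t-2} Suppose that $\Lambda^{1,1}(x)=\ZZ\ell$ with $(\ell,\ell)\geq0$, where $\ell=0$ is allowed. Then $\tP^{-1}(x)$ is one point, which is separated from all other points.
\item\label{t-3} Two points $(X,\eta,E_1)$ and $(X,\eta,E_2)$ of $\tfM^0_\Lambda$ coincide if $E_1$ and $E_2$ are stable for the same K\"ahler class.
\end{enumerate}
\end{thm}

Theorem \ref{thm-rigid} is Conjecture 1.7 of \cite{MM}. Theorems \ref{thm-moduli} and \ref{thm-torelli} are the main results of that paper \cite[Theorems 1.8, 1.9, 4.14 and 6.1]{MM}, where they are proved assuming the conjecture. A reader who grants it may skip the proof of Theorem \ref{thm-rigid}. The application to a natural sheaf on the square of a manifold of $K3^{[n]}$-type is derived from these theorems in \cite[Sec.~7]{MM}, and we do not repeat it.

The conjecture was known for locally free $E$ \cite[Cor.~8.1]{Ve1}. Markman, Mehrotra and Verbitsky \cite{MMV} proved it for the natural sheaf just mentioned when the Picard rank is not maximal, and they showed that the deformation of that sheaf along a twistor path depends only on the end point. Their argument uses spaces of twistor paths and the density of monodromy orbits, and it builds on the study of the singularities in \cite{MM}.

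That study takes up most of \cite{MM}. It uses relative duality, Verbitsky's desingularization theory for hyperholomorphic sheaves \cite[Theorems 6.1 and 8.15]{Ve2}, and the Flenner--Kosarew theory of locally trivial deformations. We use none of these, and no lemma of \cite{MM} or \cite{MMV}. Two statements take their place.
\begin{itemize}
\item In suitable coordinates, a family that extends to a bundle on the blow-up of the diagonal is the pullback of one fixed cone (Lemma \ref{lem-normal}). Flatness, base change and all local properties of the singularity are then automatic.
\item The twistor deformation does extend in this way (Proposition \ref{prop-extension}). The proof uses the maximum principle and interior elliptic estimates.
\end{itemize}
The local moduli space is then found by a tangent cone argument. The global theorem follows by continuing sections over the very general periods, with no preliminary construction of a Hausdorff quotient.

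Several ideas come from elsewhere. The use of the blow-up and of its projective bundle, the treatment of $\SExt^1(F,F)$, and the semicontinuity argument for separation are adapted from \cite{MM}. The relevance of quaternionic projective space was discovered by Verbitsky \cite{Ve2}, and the proof of Theorem \ref{thm-rigid} follows his method for bundles \cite{Ve1}. Steps 1 and 3 of Proposition \ref{prop-extension} are a version, along a submanifold, of the estimates of Jacob, S\'a Earp and Walpuski for isolated singularities \cite{JSW}; see also \cite{CS}. Step 5 is an easy extension result of the kind studied in \cite{Bi}. The continuation argument of Section \ref{sec-torelli} is that of Verbitsky and Huybrechts \cite{Ve3,Hu2}, in the short form due to Looijenga \cite{Lo}.

\subsection{The constraints along the diagonal}\label{sec-constraints}
Let $\Delta\cong X$ be the diagonal of $X^d$. Its codimension is $c:=2n(d-1)$ and its normal bundle is $N=TX\otimes\CC^{d-1}$. Let $\beta:Y\to X^d$ be the blow-up of $\Delta$, and let $p:D\to\Delta$ be the exceptional divisor, with fibers $D_x=\PP(N_x)$. Write $\Diff^1$ for differential operators of order at most one with scalar symbol. The constraints in Condition \ref{cond}(\ref{c-sing}) are as follows.
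\begin{enumerate}[(a)]
\item The sheaf $G:=\beta^*F/{\rm torsion}$ is locally free. There is a slope-stable bundle $W$ on $\PP^{c-1}$, such that each $W_x:=G|_{D_x}$ is the pullback of $W$ by some isomorphism $D_x\cong\PP^{c-1}$.
\item $H^1(\SEnd(W)(j))=0$ for $j\geq1$, and the Kodaira--Spencer map $\mathfrak{gl}_c\to H^1(\SEnd(W))$ of the family $\{g^*W\}_{g\in GL_c}$ is surjective.
\item For each $x$, the kernel $\fk_x$ of the corresponding map $\End(N_x)\to H^1(\SEnd(W_x))$ contains $\mathfrak{sl}_{d-1}$ and is invariant under $\mathfrak{sp}(T_xX)$.\footnote{In \cite{MM} this is listed among the properties of the orbit of $W$, and is applied to every $W_x$ in the proof of Lemma 3.3.}
\item The sheaf $F$ is {\em tight}: the map $a_F:TX^d\to\SExt^1(F,F)$ given by the Atiyah class is surjective, and $\beta_*\Diff^1(G)\to\Diff^1(F)$ is an isomorphism.
\end{enumerate}
The list in \cite{MM} has further items, which concern only the orbit of $W$. We do not need them. The bundle $W$ will turn out to be the same throughout a component of $\tfM_\Lambda$, so imposing them merely selects some of the components. So does prescribing the characteristic class.

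We set $A:=\SEnd(G)$. If $E$ is locally free, we set $Y:=X^d$, $D:=\emptyset$ and $A:=E$ instead, and all references to $W$ below are to be ignored.

\section{Families of Azumaya algebras with conical singularities}

Let $\X\to S$ be a smooth proper family of irreducible holomorphic symplectic manifolds over an analytic space, and let $\pi:\X^d\to S$ be its fiber power. As in \cite{MM}, a {\em family of reflexive sheaves} is a coherent sheaf on $\X^d$ which is flat over $S$, is reflexive after every base change, and has a flat dual whose formation commutes with base change. A {\em family of Azumaya algebras} is such a sheaf $\E$ with an algebra structure, which is locally isomorphic to $\SEnd(\F_i)$ for families $\F_i$ of reflexive sheaves. All our families are locally free off the diagonal.

\subsection{A rigid algebra has at most one deformation}\label{sec-twisted}
Trivialize the line bundles $\det\F_i$. Off the diagonal, the isomorphisms $\F_i\to\F_j$ of determinant $1$ which induce the identity of $\E$ form a $\mu_r$-torsor. The torsor is trivial near each point of the diagonal, because $\CC^c\setminus\{0\}$ is simply connected, and these isomorphisms extend across the diagonal by Hartogs' theorem. So $\E$ determines the $\F_i$ locally, and they glue to a twisted sheaf $\F$ with trivial determinant. The twisting $\mu_r$-cocycle can be any representative of the characteristic class. Once it is chosen, each fiber $F_s$ is determined by $E_s$, since $H^1(X_s^d,\mu_r)=0$.

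\begin{lem}\label{lem-unique}
Let $\E$ and $\E'$ be families of Azumaya algebras on $\X^d$, whose fibers $E_0$ and $E_0'$ over $0\in S$ satisfy Condition \ref{cond}.
\begin{enumerate}
\item\label{u-1} If $E_0\cong E'_0$, then $\E\cong\E'$ over a neighborhood of $0$.
\item\label{u-2} If $E_0$ and $E_0'$ are stable for the same K\"ahler class, and $E_s\cong E'_s$ for a sequence of points $s$ tending to $0$, then $E_0\cong E_0'$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases the characteristic classes agree near the central fiber, so we may twist $\F$ and $\F'$ by the same cocycle. By flatness and Grauert's theorem, $R\pi_*R\SHom(\F,\F')$ is a perfect complex whose fiber at $s$ computes $\Ext^*(F_s,F_s')$. Represent it near $0$ by a complex $K^\bullet$ of free modules whose differentials vanish at $0$.

In case (\ref{u-1}) we have $K^1=0$. So an isomorphism $F_0\to F'_0$ lifts to a map $\F\to\F'$, which is an isomorphism near the central fiber by Nakayama's lemma and flatness. In case (\ref{u-2}) we have $K^0\neq0$, so there is a non-zero map $F_0\to F_0'$. It is an isomorphism, because both sheaves are reflexive and stable, of rank $r$ and trivial determinant.
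\end{proof}

\subsection{A normal form}
From now on the base is a connected complex manifold $B$. Let $\beta:\Y\to\X^d$ be the blow-up of the diagonal $\X\subset\X^d$, with exceptional divisor $\D$. Fix $W$ as in Section \ref{sec-constraints}. A locally free Azumaya algebra $\A$ on $\Y$ has {\em type $W$ at} $z\in\X$ if some isomorphism $D_z\cong\PP^{c-1}$ identifies the algebras $\A|_{D_z}$ and $\SEnd(W)$. It has {\em type $W$} if this holds at every $z$.

\begin{lem}\label{lem-normal}
Let $\A$ have type $W$ at $z$. There are coordinates $(b,x,y)\in B\times\CC^{2n}\times\CC^c$ on $\X^d$ near $z$, in which the diagonal is $\{y=0\}$ and $\A\cong q^*\SEnd(W)$. Here $q:=[y]$ is the map from the blow-up to $\PP^{c-1}$. In particular, $\A$ has type $W$ at all points near $z$.
\end{lem}

\begin{proof}
Start with any coordinates in which the diagonal is $\{y=0\}$. A neighborhood of $D_z$ retracts onto $D_z$, so the characteristic class of $\A$ there comes from a power of $\ko(\D)$. Hence $\A=\SEnd(\G)$ for an untwisted bundle $\G$. After a twist by a power of $\ko(\D)$ and a linear change of $y$, we have $\G|_{D_z}\cong W$.

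The family $\{g^*W\}$ has a smooth base and a surjective Kodaira--Spencer map, so it is a complete deformation of $W$. After a further linear change of $y$, depending holomorphically on $(b,x)$, there is therefore an isomorphism $q^*W|_\D\to\G|_\D$.

Set $\mathcal H:=\SHom(q^*W,\G)$. Near $z$ we have $R^1\beta_*\mathcal H(-j\D)=0$ for large $j$, since $-\D$ is relatively ample. The restriction of $\mathcal H(-j\D)$ to $\D$ is $q^*(\SEnd(W)(j))$. Constraint (b) and descending induction on $j$ give
\begin{equation}\label{eq-R1}
R^1\beta_*\mathcal H(-\D)=0.
\end{equation}
So the isomorphism extends to a map $q^*W\to\G$, which is invertible near $D_z$.
\end{proof}

Let $\A$ have type $W$. The bundles $\bigwedge^m\SEnd(W)$ are semistable of degree $0$, so their negative twists have no sections. Expanding a section into its homogeneous components in $y$, we find that
\begin{equation}\label{eq-hartogs}
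\text{local sections of $\beta_*\textstyle\bigwedge^m\A$ defined off the diagonal extend across it.}
\end{equation}
Let $F_W$ be the reflexive sheaf $(\beta_*q^*W)^{**}$ on $\CC^c$. By Lemma \ref{lem-normal} and (\ref{eq-hartogs}), $\E:=\beta_*\A$ is locally the pullback of $\SEnd(F_W)$ by the projection $y$. In particular $\E$ is a family of Azumaya algebras, with fibers $E_b=\beta_*A_b$.

Taking $B$ to be a point, we see that a singular $E$ satisfying Condition \ref{cond}(\ref{c-sing}) equals $\beta_*A$. We also see that $c\geq3$, since reflexive sheaves on $\CC^2$ are locally free.

\subsection{The constraints hold throughout a family of type $W$}
We use the Bochner principle: holomorphic tensors on $X$ are parallel for a hyperk\"ahler metric, hence invariant under its holonomy group $Sp(n)$ \cite{Be}. In particular $H^0(\SEnd(N))=\mathfrak{gl}_{d-1}$, and odd tensor powers of $TX$ have no sections.

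\begin{prop}\label{prop-constraints}
Let $\A$ have type $W$, and suppose that one fiber $A_0$ is the algebra $\SEnd(G)$ of an $E$ satisfying Condition \ref{cond}(\ref{c-sing}). Then every $E_b$ satisfies Condition \ref{cond}(\ref{c-sing}), with the same $W$, and
\[
\Ext^1(F_b,F_b)\ \cong\ H^1(X_b^d,E_b)\ \cong\ H^1(Y_b,A_b).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem-normal} and Section \ref{sec-twisted}, the germs of $(X_b^d,\Delta,F_b)$ at points of the diagonal are all isomorphic. This gives (a), (b) and (d).

The $\fk_z$, $z\in\X$, form a holomorphic subbundle $\fk\subset\SEnd(N)$ of mutually conjugate Lie subalgebras. For $z\in X_0$, the algebra $\fk_z$ is invariant under $\mathfrak{sp}(T_zX_0)\oplus\mathfrak{sl}_{d-1}$, by (c). The representation
\[
\End(N_z)=\bigl(\CC\oplus{\textstyle\bigwedge^2_0}\,T_zX_0\oplus{\rm Sym}^2\,T_zX_0\bigr)\otimes(\CC\oplus\mathfrak{sl}_{d-1})
\]
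is a sum of pairwise non-isomorphic self-dual irreducibles, so the trace form is non-degenerate on every subrepresentation. By conjugacy it is non-degenerate on $\fk_z$ for all $z\in\X$. Thus $\SEnd(N)=\fk\oplus\fk^\perp$.

The projection onto $\fk^\perp$ is a holomorphic tensor on each $X_b$, so every $\fk_z$ is $\mathfrak{sp}$-invariant. The projection acts on $H^0(X_b,\SEnd(N))=\mathfrak{gl}_{d-1}$ by an idempotent, which is continuous in $b$ and zero for $b=0$. Hence it is always zero. This proves (c), and shows that $H^0(X_b,\fk^\perp)=0$.

Now fix $b$ and drop it from the notation. By (\ref{eq-R1}) and (b), the sheaf $R^1\beta_*A$ embeds in $R^1p_*(A|_D)\cong\fk^\perp$, so it has no global sections. The Leray sequence gives $H^1(E)\cong H^1(A)$.

The subsheaf $\beta_*TY\subset TX^d$ consists of the vector fields tangent to $\Delta$, and the quotient is $N$. The sequence $0\to A\to\Diff^1(G)\to TY\to0$ has a connecting map $\gamma:\beta_*TY\to R^1\beta_*A$. The kernel of $a_F$ consists of the symbols of $\Diff^1(F)$, so it equals $\ker\gamma$ by tightness. Therefore $\SExt^1(F,F)=TX^d/\ker\gamma$ is an extension of $N$ by a subsheaf of $R^1\beta_*A$, and has no global sections. It follows that $\Ext^1(F,F)\cong H^1(E)$.
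\end{proof}

Parts (\ref{c-mon}) and (\ref{c-order}) of Condition \ref{cond} also pass from one fiber of such a family to all the others. Indeed, as $c\geq 3$, both classes are determined by the underlying topological bundle off the diagonal.

\section{Twistor deformations preserve Condition \ref{cond}}

\subsection{The hyperholomorphic connection}\label{sec-connection}
Let $E$ satisfy Condition \ref{cond} and be $\omega$-stable. Give $M:=X^d$ the product hyperk\"ahler metric defined by $\omega$. Denote its complex structures by $I_t$ and its K\"ahler forms by $\omega_t$, $t\in\PP^1$, where $I_0$ is the given structure. If $\X\to\PP^1$ is the twistor family, then $\X^d=M\times\PP^1$ as a smooth manifold. Let $U\subset M$ be the locus where $E$ is locally free.

We use the following results of Bando and Siu \cite[Theorems 2 and 3, Prop.~3]{BS}. A polystable reflexive sheaf has a Hermite--Einstein metric with square integrable curvature on its locally free locus. For any such metric, local holomorphic sections of the sheaf are locally bounded, and global holomorphic sections are parallel if the degree is at most $0$.

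Let $\nabla$ be the Hermite--Einstein connection of $E$. The multiplication of $E$ is parallel, so the holonomy group is a relatively compact subgroup of $PGL_r$. Hence $\nabla$ is induced by a Hermitian metric $H$ on $F|_U$, defined up to a conformal factor. We always write such metrics, in holomorphic frames, as matrices of determinant $1$. The curvature $\Theta=\db(H^{-1}\partial H)$ then satisfies
\begin{equation}\label{eq-HE}
\tr_{\omega_0}\db(H^{-1}\partial H)=0,
\end{equation}
where $\tr_{\omega_0}$ is contraction with the K\"ahler form.

Since $c_2(E)$ is of Hodge type for every $I_t$, the form $\Theta$ is primitive of type $(1,1)$ for every $I_t$. This is Verbitsky's theorem \cite[Theorem 3.19]{Ve2}. (The energy $\|\Theta\|^2$ is at least a fixed multiple of $\int c_2(E)\omega_t^{2nd-2}$, with equality exactly when $\Theta$ has this property. The bound is independent of $t$ and is attained for $t=0$.) The pullback of $\nabla$ therefore defines a holomorphic bundle of algebras on $U\times\PP^1\subset\X^d$, the {\em twistor transform} of $E$. By definition, $E_t$ is the reflexive extension of its restriction to $U\times\{t\}$.

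\subsection{Extension across the exceptional divisor}

\begin{prop}\label{prop-extension}
The twistor transform of $E$ extends to a locally free Azumaya algebra $\A$ of type $W$ on $\Y$, with $A_0=A$.
\end{prop}

We may assume that $E$ is singular, so that $U=M\setminus\Delta$ and $c\geq3$. Let $\Lap:={\rm div}\,{\rm grad}$ and let $\rho$ be the distance to $\Delta$. Near $\Delta$ we have $|d\rho|=1$ and $\Lap\rho=(2c-1)/\rho+O(1)$. Fix cut-off functions $\chi_\eps=\chi(\rho/\eps)$, equal to $0$ for $\rho\leq\eps$ and to $1$ for $\rho\geq2\eps$. The region $\rho\leq2\eps$ has volume $O(\eps^{2c})$.

\begin{lem}\label{lem-max}
Let $V\subset M$ be open and let $0<|s|\leq1$. Let $f\geq0$ be a continuous square integrable function on $V\setminus\Delta$ with $\Lap f\geq-C\rho^{s-2}$ in the weak sense. Then $f=O(1+\rho^s)$ near each point of $V\cap\Delta$.
\end{lem}

\begin{proof}
We have $\Lap\rho^s=s(s+2c-2+O(\rho))\rho^{s-2}$. So for large $C'$ the function $f+C's\rho^s$ is subharmonic where $\rho$ is small and positive. The $L^2$ norms of $d\chi_\eps$ and $\Lap\chi_\eps$ are $O(\eps^{c-2})$ and tend to $0$. Multiplying test functions by $\chi_\eps$, we see that the function is subharmonic across $\Delta$ as a distribution. It is thus locally bounded above.
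\end{proof}

We will apply the lemma to norms of sections through Kato's inequality $\Lap|v|\geq-|\nabla^*\nabla v|$.

Let $\widehat M$ be the real blow-up of $M$ along $\Delta$, obtained by using polar coordinates in the normal directions. Its boundary is the unit sphere bundle $\Sigma$ of $N$. It maps smoothly onto $Y$, so $A$ pulls back to a smooth bundle on $\widehat M$. A {\em $b$-field} is a smooth vector field on $\widehat M$ which is tangent to the boundary. In coordinates $(x,y)$ with $\Delta=\{y=0\}$, the $b$-fields are spanned over $C^\infty(\widehat M)$ by the fields $\partial_x$ and $\rho\,\partial_y$. Choosing $I_t$-holomorphic coordinates shows that each $I_t$ preserves $b$-fields.

We say that an $A$-valued form on $U$ {\em decays} if there is an $\alpha>0$, such that its values on $b$-fields, and all their iterated derivatives along $b$-fields, are $O(\rho^\alpha)$. The same definition applies on $\widehat M\times\PP^1$. A smooth $1$-form whose pullback to the boundary vanishes is an example.

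\begin{proof}[Proof of Proposition \ref{prop-extension}]
Each $W_x$ has a Hermite--Einstein metric for the Fubini--Study metric of $\PP(N_x)$ \cite{UY}. As $W$ is simple, its conformal class depends smoothly on $x$, by the implicit function theorem. Extend these metrics to a smooth metric $H'$ on $G$ over $Y$. Let $\nabla'$ and $\Theta'$ be its connection on $A$ and its curvature, and set $h:=H'^{-1}H$. The first three steps show that $h-1$ decays.

\step{1} {\em $h$ and $h^{-1}$ are bounded.}
Use coordinates $(x,w,y')$ on $Y$, where $y=w\cdot(1,y')$. In the metric of $M$ the forms $dx$ and $dw$ are bounded, and $dy'=O(1/\rho)$. The term of order $\rho^{-2}$ in $\tr_{\omega_0}\Theta'$ is thus the Fubini--Study trace of $\Theta'|_{D_x}$, which is zero. So $\tr_{\omega_0}\Theta'=O(1/\rho)$. The standard inequalities comparing two metrics \cite[Lemma 3.1]{Si} become
\begin{equation}\label{eq-simpson}
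\Lap\log\tr h\geq-\frac C\rho,\qquad
\Lap\tr h\geq|\db h\cdot h^{-1/2}|^2-\frac C\rho\tr h.
\end{equation}
Local sections of $E$ are bounded for $H$, and for large $j$ those in $\beta_*A(-jD)$ generate $A(-jD)$. Hence $\tr h\cdot\tr h^{-1}=O(\rho^{-2j})$, and $\log\tr h$ is square integrable. Lemma \ref{lem-max}, with $s=1$, bounds $h$. As $\det h=1$, it also bounds $h^{-1}$.

\step{2} {\em Derivatives.}
Take the coordinates $(x,y)$ of Lemma \ref{lem-normal}, and finitely many frames pulled back from frames of $W$. In these frames the matrices $H$ and $H^{-1}$ are bounded. Let $\partial^k$ stand for any real derivative of order $k$ in $(x,y)$, and $\partial_x^l$ for one of order $l$ in $x$ alone.

A solution of (\ref{eq-HE}) on a ball has interior $C^{1,\alpha}$ bounds in terms of bounds for $H$ and $H^{-1}$ \cite[Prop.~1]{BS}, and hence interior $C^k$ bounds by Schauder theory. On balls of radius a small multiple of $\rho$, rescaled to unit size, this gives
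\begin{equation}\label{eq-interior}
\partial^kH=O(\rho^{-k}).
\end{equation}
We claim that, for all $k,l\geq 0$ and all $\eps>0$,
\begin{equation}\label{eq-tangential}
\partial^k\partial_x^lH=O(\rho^{-k-\eps}).
\end{equation}
Let $l\geq1$ and assume this for all smaller values. The transition matrices do not involve $x$, so $v:=H^{-1}\partial_x^lH$ is a well defined section of $A$ over the part $y\neq0$ of the chart. It is $O(\rho^{-1-\eps})$ by induction, hence square integrable.

Apply $\partial_x^l$ to (\ref{eq-HE}). The terms in which all $l$ derivatives fall on a single factor $H$ make up the linearization $\tr_{\omega_0}\db\nabla^{1,0}v$, a constant multiple of $\nabla^*\nabla v$. Every other term is a product of a smooth coefficient, factors $H^{-1}$, and factors $\partial^{k_i}\partial_x^{l_i}H$ with $l_i<l$ and $\sum k_i=2$. So $\partial^k(\nabla^*\nabla v)=O(\rho^{-2-k-\eps})$ for all $k$ and $\eps$. Lemma \ref{lem-max}, with $s=-\eps$, gives $v=O(\rho^{-\eps})$. The Schauder estimates on rescaled balls now give (\ref{eq-tangential}).

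In particular, all iterated derivatives of $h$ along $b$-fields are $O(\rho^{-\eps})$, for every $\eps>0$.

\step{3} {\em Decay.}
Set $u:=\tr h-r$. Since $\det h=1$ and $h$ is bounded, $u$ is comparable both to $|h-1|^2$ and to the squared norm of the traceless part of $h$. A $\nabla'$-parallel section of $A$ over a sphere $\Sigma_x$ descends to a holomorphic endomorphism of $W_x$, so it is a scalar. The Poincar\'e inequality on these spheres gives
\begin{equation}\label{eq-poincare}
\int_{\{\rho\}\times\Sigma}|v|^2\ \leq\ C\rho^2\int_{\{\rho\}\times\Sigma}|\nabla'v|^2
\end{equation}
for traceless $v$ and small $\rho$. Here the integrals use the fixed measure of $\Sigma$, and $|\nabla'v|$ uses the metric of $M$.

Let $m(\rho)$ be the integral of $u$ over $\{\rho\}\times\Sigma$. The Riemannian measure of this hypersurface is $\rho^{2c-1}(1+O(\rho))$ times the fixed one, and $\partial_\rho^ku=O(\rho^{-k})$ by (\ref{eq-interior}). Integrate the second inequality of (\ref{eq-simpson}) over the hypersurface. The tangential part of $\Lap u$ integrates to zero, and (\ref{eq-poincare}) yields
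\[
m''+\frac{2c-1}{\rho}\,m'-\frac{\lambda}{\rho^2}\,m\ \geq\ -\frac C\rho
\]
on some interval $(0,\delta]$, with $\lambda>0$. Choose $0<\gamma\leq1$ with $\gamma(\gamma+2c-2)<\lambda$. For large $C'$ and every $\eps>0$, the function $m-C'\rho^\gamma-\eps/\rho$ is negative near both ends of the interval, and the inequality forbids a positive interior maximum. Hence $m\leq C'\rho^\gamma$.

Consider cubes of a fixed size in the cylinder $\RR\times\Sigma$, whose first coordinate is $\log\rho$. On them $h-1$ is $O(\rho^{\gamma/2})$ in $L^2$, and $O(\rho^{-\eps})$ in every $C^k$ by Step 2. By interpolation it is $O(\rho^{\gamma/4})$ in every $C^k$. So $h-1$ decays. Then so do $\nabla-\nabla'=h^{-1}(\nabla')^{1,0}h$ and $\Theta-\Theta'$.

\step{4} {\em Descent to quaternionic projective space.}
Let $e:=\rho\,\partial_\rho$ and let $\xi$ be any $b$-field. As $\Theta$ has type $(1,1)$ for $I_t$, we have $\Theta(I_te,\xi)=-\Theta(e,I_t\xi)$. Let $\rho$ tend to $0$. The form $\Theta'$ is smooth on $\widehat M$ and the vector field $e$ vanishes on $\Sigma$, so
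\[
\Theta'(I_te,\xi)=-\Theta'(e,I_t\xi)=0\qquad\text{on }\Sigma.
\]
The unit quaternions $Sp(1)$ act freely on $\Sigma$, and the fields $I_te$ span the tangent spaces of the orbits. So the curvature of $\nabla'|_\Sigma$ is annihilated by all vectors tangent to the orbits. The orbits are simply connected. Hence $(A,\nabla')|_\Sigma$ is the pullback of a bundle of algebras with connection $Q$ on $\Sigma/Sp(1)$.

\step{5} {\em Extension.}
The real blow-up of $\Y$ along $\D$ is $\widehat M\times\PP^1$, and $\D$ is the quotient of its boundary $\Sigma\times\PP^1$ by the circles $\exp(\RR I_t)$. So there is a smooth map $\kappa:\D\to\Sigma/Sp(1)$, and on the boundary $(A,\nabla')$ is pulled back from $\kappa^*Q$.

Let $(w,z)$ be holomorphic coordinates on $\Y$ with $\D=\{w=0\}$. Trivialize $\kappa^*Q$ smoothly in this chart, and extend the resulting trivialization of the algebra bundle $A$ inward from the boundary. By Step 3, the pullback of $\nabla$ has an $\mathfrak{sl}_r$-valued connection form $\theta+a$. Here $\theta$ is the connection form of $\kappa^*Q$, which involves only $z$, and $a$ decays.

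Substitute $w=\zeta^\nu$. For any given $k$ and large $\nu$, the form $a$ becomes of class $C^k$ and vanishes along $\zeta=0$. The operator $\db+(\theta+a)^{0,1}$ on the trivial bundle of rank $r$ is integrable. By the Newlander--Nirenberg theorem, which requires only finitely many derivatives, it locally annihilates an invertible $C^1$ matrix $g(\zeta,z)$. The operator is invariant under multiplication of $\zeta$ by $\nu$-th roots of unity, so we may average $g$ over them. This does not change $g$ along $\zeta=0$, and produces a continuous matrix $g(w,z)$ which is invertible for small $w$.

Each such $g$ trivializes the twistor transform holomorphically off $\D$. The $PGL_r$-valued transition maps between these trivializations are continuous across $\D$, hence holomorphic. They define $\A$, and $\A|_\D$ is $\kappa^*Q$ with the holomorphic structure given by its connection. Over $t=0$, the identification of $A_0$ with $A$ off $D$ is bounded and has a bounded inverse, so $A_0=A$.

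Finally, a unit quaternion conjugating $I_0$ to $I_t$ induces an isomorphism $\PP(N_x,I_0)\to\PP(N_x,I_t)$ which commutes with $\kappa$. Since $\A$ has type $W$ at $(x,0)$, it has type $W$ at $(x,t)$.
\end{proof}

\subsection{Rigidity is preserved}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
The locally free case is \cite[Cor.~8.1]{Ve1}, so assume that $E$ is singular.

\step{1} {\em $H^1(Y,A(D))=0$.}
We have $H^1(Y,A)=0$ by Proposition \ref{prop-constraints}, and $p_*(A(D)|_D)=0$. So it suffices to show that $R:=R^1p_*(A(D)|_D)$ has no global sections.

Let $\Gamma\subset GL_c$ be the algebraic group stabilizing the isomorphism class of $W$. We saw in the proof of Proposition \ref{prop-constraints} that the trace form is non-degenerate on its Lie algebra, so $\Gamma$ is reductive. The frames of $N$ which identify $W_x$ with $W$ form a holomorphic principal $\Gamma$-bundle, by Lemma \ref{lem-normal}. As $W$ is simple, $\Gamma$ acts on $\SEnd(W)$, and $R$ is associated with the representation $H^1(\SEnd(W)(-1))$. Each irreducible summand of this representation is a direct summand of some $(\CC^c)^{\otimes i}\otimes(\CC^{c*})^{\otimes j}$. The element $-1\in\Gamma$ acts by $-1$, so $i+j$ is odd. Thus $R$ embeds in a sum of odd tensor powers of $TX$, and has no sections.

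\step{2} {\em Harmonic representatives.}
Let $\db_t$ be the $(0,1)$-part of $\nabla$ for $I_t$. On sections we have $\nabla^*\nabla=2\db_t^*\db_t$. By (\ref{eq-interior}) and the interior estimates on rescaled balls, a bounded section $v$ with $\nabla^*\nabla v=O(\rho^{-2})$ satisfies $\nabla v=O(1/\rho)$.

Since $H^1(X_t^d,\ko)=0$, any class in $H^1(X_t^d,E_t)$ is given by a traceless \v Cech cocycle $(f_{ij})$. The $f_{ij}$ are holomorphic sections of $A_t$, so they are locally bounded and $\nabla f_{ij}=O(1/\rho)$. Choose a partition of unity $(\psi_j)$ on $M$ and set $f_i:=\sum_j\psi_jf_{ij}$. The forms $\db_tf_i$ glue to a bounded form $a$ on $U$, with $\db_t^*a=O(1/\rho)$.

Inequality (\ref{eq-poincare}) holds for $\nabla$ too, because $\nabla-\nabla'$ decays. Together with the Poincar\'e inequality for the function $|v|$ on $M$, it gives $\|v\|\leq C\|\nabla v\|=C\sqrt2\,\|\db_tv\|$ for traceless $v$ with compact support in $U$. So $\|a-\db_tv\|$ attains a minimum on the $W^{1,2}$-closure of these sections. The minimizer satisfies $\nabla^*\nabla v=2\db_t^*a$, and is bounded by Lemma \ref{lem-max}. Therefore $\xi:=a-\db_tv$ satisfies
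\[
\db_t\xi=0,\qquad\db_t^*\xi=0,\qquad\xi=O(1/\rho).
\]
It remains to show that $\xi=0$. For then the sections $f_i-v$ are holomorphic, they extend across $\Delta$ by reflexivity, and their coboundary is $(f_{ij})$.

\step{3} {\em Rotation.}
The metric of $M$ is Ricci-flat. For a compactly supported $E$-valued form $\varphi$ on $U$, of type $(0,1)$ for $I_t$, the Weitzenb\"ock formula reads
\[
2\|(\db_t+\db_t^*)\varphi\|^2=\|\nabla\varphi\|^2+2\int_U\sum_{i,j}\langle[\Theta_{ij},\varphi_i],\varphi_j\rangle
\]
in a real orthonormal frame. The group $Sp(1)$ acts on $1$-forms by parallel isometries and fixes $\Theta$, so it preserves the right hand side. Let $\xi'$ be the image of $\xi$ under an element which carries $(0,1)$-forms for $I_t$ to $(0,1)$-forms for $I_0$. Then
\[
\|(\db_0+\db_0^*)(\chi_\eps\xi')\|=\|(\db_t+\db_t^*)(\chi_\eps\xi)\|=O(\eps^{c-2}).
\]
Hence $\db_0\xi'=0$ and $\db_0^*\xi'=0$.

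As $\xi'=O(1/\rho)$, it is a bounded form on $Y$ with values in $A(D)$. It is closed off $D$, hence closed as a current. By Step 1 we have $\xi'=\db_0v'$ for a section $v'$ of $A(D)$, which is bounded by elliptic regularity. So $v'=O(1/\rho)$ as a section of $E$. Integration by parts on $U$ gives
\[
\int\chi_\eps|\xi'|^2=-\int\langle v'\,\db_0\chi_\eps,\xi'\rangle=O(\eps^{2c-3}).
\]
Thus $\xi'=0$, and so $\xi=0$.
\end{proof}

\begin{cor}\label{cor-twistor}
The $E_t$, $t\in\PP^1$, are the fibers of a family of Azumaya algebras, and they all satisfy Condition \ref{cond}.
\end{cor}

\begin{proof}
The family is $\beta_*\A$. Parts (\ref{c-mon}) and (\ref{c-order}) are topological, and parts (\ref{c-rigid}) and (\ref{c-sing}) follow from Proposition \ref{prop-constraints} and Theorem \ref{thm-rigid}.

Suppose that $\fp\subset E_t$ is a parabolic subsheaf of rank $m$ and non-negative $\omega_t$-degree. The connection $\nabla$ is Hermite--Einstein for $I_t$, so the map $\det\fp\to\bigwedge^mE_t$ is parallel over $U$. The orthogonal projection onto the subspace stabilized by $\fp$ is then a parallel section of $E|_U$. It is $I_0$-holomorphic and not a scalar, which contradicts the stability of $F$.
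\end{proof}

\section{Construction of the coarse moduli space}

We begin with the openness of stability. The proof is the usual argument with determinants; compare \cite{BuS}.

\begin{lem}\label{lem-open}
Let $\A$ have type $W$ over $B$, and let $E_0$ be $\omega$-stable. Let $b_k\to0$, and let $\omega_k$ be K\"ahler forms on $X_{b_k}$ converging to a K\"ahler form in the class $\omega$. Then $E_{b_k}$ is $\omega_k$-stable for large $k$.
\end{lem}

\begin{proof}
If not, then along a subsequence there are parabolic subsheaves $\fp_k\subset E_{b_k}$ of a fixed rank $m$ and non-negative degree. Set $L_k:=\det\fp_k$. By (\ref{eq-hartogs}) we get non-zero maps $\varphi_k:\beta^*L_k\to\bigwedge^mA_{b_k}$. Fix a Hermitian form $\tilde\omega$ on $\Y$ and a Hermitian metric on $\A$. The current $T_k:=-dd^c\log|\varphi_k|$ represents $\beta^*c_1(L_k)$, and $T_k\leq C\tilde\omega$ with $C$ independent of $k$. The positive currents $\beta_*(C\tilde\omega-T_k)$ have bounded mass, because $\deg L_k\geq0$. So the integral classes $c_1(L_k)$ are bounded, and we may assume that they are all equal.

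The $L_k$ are then restrictions of one line bundle, defined near $0$ over the analytic subset of $B$ where this class has type $(1,1)$. Normalize $\sup|\varphi_k|=1$, using a metric on that line bundle. By Montel's theorem a subsequence converges to a non-zero map $\varphi:\beta^*L_0\to\bigwedge^mA_0$. Wherever $\varphi\neq0$, its image is the determinant of a maximal parabolic subalgebra, since this condition is closed. We obtain a parabolic subsheaf $\fp\subset E_0$ and a non-zero map $L_0\to\det\fp$. Then $\deg\fp\geq\deg L_0=\lim\deg L_k\geq0$, a contradiction.
\end{proof}

Let $\X\to B$ be the Kuranishi family of $X$. Its base is smooth and embeds in $\Omega$ by the period map, and it is a universal deformation of each of its fibers \cite{Be,Hu1}.

\begin{prop}\label{prop-local}
Let $E$ satisfy Condition \ref{cond}. After shrinking $B$, it extends to a family of Azumaya algebras on $\X^d$, all of whose fibers satisfy Condition \ref{cond}.
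\end{prop}

\begin{proof}
Let $f:Z\to Y$ be the $\PP^{r-1}$-bundle defined by $A$, and let $(Z_k)_{k\in K}$ be the Kuranishi family of the manifold $Z$. Let $S$ be the germ at $f$ of the relative Douady space of maps $Z_k\to Y_b$, for $(k,b)\in K\times B$. Projective space is rigid, so the universal map over $S$ is a $\PP^{r-1}$-bundle. We claim that $S\to B$ is an isomorphism.

A tangent vector in the kernel of the differential gives a first order deformation of $A$ over the fixed $Y$. This deformation is trivial, since $H^1(Y,A)=0$ by Proposition \ref{prop-constraints}. So the vector maps to zero in $T_0K=H^1(Z,TZ)$ as well. It therefore lies in $H^0(Z,f^*TY)=H^0(Y,TY)=0$. Thus $S$ is a closed subspace of the germ $B$.

Let $E$ be $\omega$-stable. By Lemma \ref{lem-open} it is $\omega'$-stable for all $\omega'$ in a neighborhood of $\omega$ in $H^{1,1}(X,\RR)$. By Proposition \ref{prop-extension}, $S$ contains the germ of the twistor line of each $\omega'$. The tangent line of this curve is $\CC\omega'\subset H^{1,1}(X)\cong T_0B$. If a non-zero function vanished on $S$, its lowest homogeneous part would thus vanish on an open subset of $H^{1,1}(X,\RR)$, which is impossible. Hence $S=B$.

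So $A$ extends to a locally free Azumaya algebra $\A$ on $\Y$. After shrinking $B$ it has type $W$, by Lemma \ref{lem-normal} and properness. The fibers of $\beta_*\A$ satisfy parts (\ref{c-mon}), (\ref{c-order}) and (\ref{c-sing}) of the condition, by Proposition \ref{prop-constraints} and the remark following it. Near $0$, part (\ref{c-rigid}) follows from that proposition and the semicontinuity of $h^1(Y_b,A_b)$. Part (\ref{c-stable}) follows from Lemma \ref{lem-open}, as K\"ahler forms extend smoothly to nearby fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-moduli}]
Let $\tfM_\Lambda$ be the set of isomorphism classes of triples. For each triple, Proposition \ref{prop-local} gives a map $B\to\tfM_\Lambda$. It is injective, because the period map is injective on $B$. We use these maps as charts.

By the universality of the Kuranishi family and Lemma \ref{lem-unique}(\ref{u-1}), every family of triples is, near any point of its base, a pullback of the family over the chart of the corresponding fiber. In particular the charts overlap in open sets. In period coordinates the transition maps are the identity. This makes $\tfM_\Lambda$ a complex manifold, for which $\phi$ is a local isomorphism and the classifying map of every family is holomorphic. Since each chart carries a family, $\tfM_\Lambda$ is a coarse moduli space.
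\end{proof}

\section{Stable triples and separated points}

We need two facts about marked pairs.
\begin{enumerate}[(A)]
\item The automorphisms of $X$ acting trivially on $H^2(X,\ZZ)$ form a finite group \cite[Prop.~9.1]{Hu1}. In a family these groups form a local system, which acts on the family \cite[Theorem 2.1]{HT}.
\item Suppose that $\Lambda^{1,1}(x)=\ZZ\ell$ with $(\ell,\ell)\geq0$. Then $\fM_\Lambda^0$ has exactly one point $(X,\eta)$ with period $x$, and the K\"ahler cone of $X$ is its positive cone \cite{Ve3}, \cite[Theorem 2.2]{Ma1}.
\end{enumerate}

\begin{lem}\label{lem-same}
Inseparable points $(X,\eta,E_1)$ and $(X,\eta,E_2)$ of $\tfM_\Lambda$ are equal if $E_1$ and $E_2$ are stable for the same K\"ahler class.
\end{lem}

\begin{proof}
Let $\E_1$ and $\E_2$ be their extensions over the Kuranishi family $\X\to B$. The two families of triples have isomorphic fibers over a sequence $b_k\to0$. The isomorphisms cover automorphisms of $X_{b_k}$ which act trivially on $H^2$. By (A), after passing to a subsequence, these come from a single automorphism $g$ of $\X$ over $B$. Replacing $\E_2$ by $g^*\E_2$ changes neither the point $(X,\eta,E_2)$ nor the classes for which $E_2$ is stable. Now apply Lemma \ref{lem-unique}(\ref{u-2}).
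\end{proof}

\begin{lem}\label{lem-general}
Suppose that $\Lambda^{1,1}(x)=\ZZ\ell$ with $(\ell,\ell)\geq0$. In any triple with period $x$, the algebra $E$ is stable for every K\"ahler class. Inseparable points of $\tP^{-1}(x)$ are equal.
\end{lem}

\begin{proof}
The first Chern class of a parabolic subsheaf has the form $(a_1\ell,\dots,a_d\ell)$. By the Fujiki relation, its $\omega$-degree is a positive multiple of $(a_1+\dots+a_d)(\ell,\omega)$. The sign of $(\ell,\omega)$ is constant on the positive cone, which proves the first statement. The second follows from the first, from (B), and from Lemma \ref{lem-same}.
\end{proof}

\section{Proof of the global Torelli theorem}\label{sec-torelli}

Let $\Omega_0\subset\Omega$ be the set of periods with $\Lambda^{1,1}(x)=0$. It is the complement of countably many complex hypersurfaces, so it meets every connected open set in a dense connected subset. By a {\em section} we mean a continuous section of $\tP$. We have the following identity principle.
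\begin{equation}\label{eq-identity}
\text{Two sections over a connected subset of $\Omega_0$ which agree at a point are equal.}
\end{equation}
Indeed, the set where they agree is open, because $\tP$ is locally injective. It is closed by Lemma \ref{lem-general}, because their values at a limit point are inseparable.

Let $x\in\Omega$ and let $\omega$ be a positive real class orthogonal to $x$. The {\em twistor line} $T$ through $x$ in the direction $\omega$ is the conic cut out on $\Omega$ by the span of $x$, $\bar x$ and $\omega$. Its tangent line at $x$ is $\CC\omega\subset\{x,\bar x\}^\perp\cong T_x\Omega$. Call $T$ {\em generic} if it meets $\Omega_0$; then $T\setminus\Omega_0$ is countable. This holds whenever $\omega$ is orthogonal to no non-zero class of $\Lambda^{1,1}(x)$. Hence the tangent lines of the generic twistor lines through $x$ span $T_x\Omega$.

\begin{lem}\label{lem-lift}
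Let $T$ be a generic twistor line. Every point of $\tP^{-1}(T\cap\Omega_0)$ lies on a section over $T$.
\end{lem}

\begin{proof}
Let $(X,\eta,E)$ be the point. By (B), $T$ is the twistor line of a K\"ahler class $\omega$ on $X$. The algebra $E$ is $\omega$-stable, by Lemma \ref{lem-general}. The classifying map of the family in Corollary \ref{cor-twistor} is the required section.
\end{proof}

For $V\subset\Omega$ open, let $\mathcal S(V)$ be the set of sections over $V\cap\Omega_0$. This defines a sheaf $\mathcal S$ on $\Omega$.

\begin{prop}\label{prop-constant}
The sheaf $\mathcal S$ is constant.
\end{prop}

\begin{proof}
The domain $\Omega$ is simply connected \cite[Prop.~3.1]{Hu2}. So it suffices to show that a germ of $\mathcal S$ at any point of a coordinate ball extends uniquely to that ball. Uniqueness follows from (\ref{eq-identity}). Applying an automorphism of the unit ball, we may assume that the point is its center. Let $V$ be the largest concentric ball to which the germ extends, and let $\sigma\in\mathcal S(V)$ be the extension. Suppose that $V$ is not the whole ball.

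Let $z\in\partial V$, and choose a generic twistor line $T$ through $z$ which is transverse to $\partial V$ at $z$. Near $z$ the set $T\cap V$ is a half disc $\delta$, and $\delta\cap\Omega_0$ is connected. By Lemma \ref{lem-lift} and (\ref{eq-identity}), there is a section $\tau$ over $T$ which agrees with $\sigma$ on $\delta\cap\Omega_0$. Let $\sigma_z$ be the section through $\tau(z)$ over a small ball $V_z$ centered at $z$. It agrees with $\tau$ near $z$, and hence with $\sigma$ at some point of $V_z\cap V\cap\Omega_0$. By (\ref{eq-identity}) it agrees with $\sigma$ on this whole set.

If $V_z$ meets $V_{z'}$, then their intersection is convex and meets $V$. So $\sigma_z=\sigma_{z'}$ on $V_z\cap V_{z'}\cap\Omega_0$. Thus $\sigma$ extends to a neighborhood of the closure of $V$, contrary to the choice of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-torelli}]
(\ref{t-1}) The local section through a point of $\tfM^0_\Lambda$ defines a germ of $\mathcal S$, and hence an element of $\mathcal S(\Omega)$. This element is a locally constant function of the point, so it is one and the same $\sigma\in\mathcal S(\Omega)$ for all points. If two points have the same period $x$, then the local sections through them both agree with $\sigma$ on $\Omega_0$ near $x$. As $\Omega_0$ is dense, the points are inseparable. The converse holds because $\Omega$ is Hausdorff.

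Every $x\in\Omega$ lies on a generic twistor line, and Lemma \ref{lem-lift} lifts that line through a value of $\sigma$. So $\tP$ is surjective. Given $(X,\eta)\in\fM^0_\Lambda$, choose a K\"ahler class on $X$ whose twistor line $T$ is generic, and choose $y\in T\cap\Omega_0$. By (B), the member of the twistor family with period $y$ is $\phi(\sigma(y))$. The lift of $T$ through $\sigma(y)$ lies over this same twistor family, so $(X,\eta)$ is in the image of $\phi$. The remaining statements follow, since $\tP$ is a local isomorphism by Theorem \ref{thm-moduli}.

(\ref{t-2}) By part (\ref{t-1}), the fiber is non-empty and is a full class of inseparable points. By Lemma \ref{lem-general}, it has only one point.

(\ref{t-3}) The two points are inseparable by part (\ref{t-1}), hence equal by Lemma \ref{lem-same}.
\end{proof}

\begin{thebibliography}{MMV}

\bibitem[BS]{BS} Bando, S., Siu, Y.-T.: {\em Stable sheaves and Einstein--Hermitian metrics.\/} Geometry and analysis on complex manifolds, 39--50, World Scientific, 1994.

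\bibitem[Be]{Be} Beauville, A.: {\em Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle.\/} J. Diff. Geom. 18 (1983), 755--782.

\bibitem[Bi]{Bi} Biquard, O.: {\em Sur les fibr\'es paraboliques sur une surface complexe.\/} J. London Math. Soc. 53 (1996), 302--316.

\bibitem[BuS]{BuS} Buchdahl, N., Schumacher, G.: {\em Polystability and the Hitchin--Kobayashi correspondence.\/} arXiv:2002.03548.

\bibitem[CS]{CS} Chen, X., Sun, S.: {\em Singularities of Hermitian--Yang--Mills connections and Harder--Narasimhan--Seshadri filtrations.\/} Duke Math. J. 169 (2020). arXiv:1707.08314.

\bibitem[HT]{HT} Hassett, B., Tschinkel, Y.: {\em Hodge theory and Lagrangian planes on generalized Kummer fourfolds.\/} Mosc. Math. J. 13 (2013), 33--56.

\bibitem[Hu1]{Hu1} Huybrechts, D.: {\em Compact hyperk\"ahler manifolds: basic results.\/} Invent. Math. 135 (1999), 63--113. Erratum: Invent. Math. 152 (2003), 209--212.

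\bibitem[Hu2]{Hu2} Huybrechts, D.: {\em A global Torelli theorem for hyperk\"ahler manifolds (after M.~Verbitsky).\/} S\'eminaire Bourbaki, Exp. 1040. arXiv:1106.5573.

\bibitem[JSW]{JSW} Jacob, A., S\'a Earp, H., Walpuski, T.: {\em Tangent cones of Hermitian Yang--Mills connections with isolated singularities.\/} Math. Res. Lett. 25 (2018). arXiv:1610.08283.

\bibitem[Lo]{Lo} Looijenga, E.: {\em Teichm\"uller spaces and Torelli theorems for hyperk\"ahler manifolds.\/} Math. Z. 298 (2021). arXiv:1912.02550.

\bibitem[Ma1]{Ma1} Markman, E.: {\em A survey of Torelli and monodromy results for holomorphic-symplectic varieties.\/} Complex and differential geometry, Springer Proc. Math. 8 (2011), 257--323.

\bibitem[Ma2]{Ma2} Markman, E.: {\em The Beauville--Bogomolov class as a characteristic class.\/} J. Algebraic Geom. 29 (2020). arXiv:1105.3223.

\bibitem[MM]{MM} Markman, E., Mehrotra, S.: {\em A global Torelli theorem for rigid hyperholomorphic sheaves.\/} arXiv:1310.5782.

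\bibitem[MMV]{MMV} Markman, E., Mehrotra, S., Verbitsky, M.: {\em Rigid hyperholomorphic sheaves remain rigid along twistor deformations of the underlying hyperk\"ahler manifold.\/} Eur. J. Math. 5 (2019). arXiv:1706.09348.

\bibitem[Si]{Si} Simpson, C.: {\em Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization.\/} J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem[So]{So} Soldatenkov, A.: {\em Limit mixed Hodge structures of hyperk\"ahler manifolds.\/} arXiv:1807.04030.

\bibitem[UY]{UY} Uhlenbeck, K., Yau, S.-T.: {\em On the existence of Hermitian--Yang--Mills connections in stable vector bundles.\/} Comm. Pure Appl. Math. 39 (1986), S257--S293.

\bibitem[Ve1]{Ve1} Verbitsky, M.: {\em Hyperholomorphic bundles over a hyperk\"ahler manifold.\/} J. Algebraic Geom. 5 (1996), 633--669.

\bibitem[Ve2]{Ve2} Verbitsky, M.: {\em Hyperholomorphic sheaves and new examples of hyperk\"ahler manifolds.\/} In: Kaledin, D., Verbitsky, M., Hyperk\"ahler manifolds, International Press, 1999. arXiv:alg-geom/9712012.

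\bibitem[Ve3]{Ve3} Verbitsky, M.: {\em Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds.\/} Duke Math. J. 162 (2013), 2929--2986. Errata: Duke Math. J. 169 (2020).

\end{thebibliography}
\end{document}
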